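\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ht}{\H^{\mathrm{tors}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\Fi}{F_{\infty}}
\newcommand{\GS}{G_{\Sigma}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Fr}{\mathrm{Fr}}
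\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The necessity of $\mu=0$]{Iwasawa invariants of Galois deformations
and the necessity of $\mu=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix an odd prime $p$, a number field $F$, and a finite extension $K$ of
$\Q_p$ with ring of integers $\O$, uniformizer $\pi$ and residue field $k$.
Consider a split connected reductive group $\G$ over $\O$ and a continuous
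homomorphism
$$\rhob : G_F \to \G(k)$$
which carries the decomposition group at each $v \mid p$ into a Borel
subgroup $\B_v$. Weston \cite{We} proved that the $\lambda$-invariants of the
nearly ordinary deformations of $\rhob$ differ only by explicit local terms.
He assumes that a $\mu$-invariant vanishes, along with several other
hypotheses. We remove the other hypotheses, and we prove a converse: in the
residually irreducible case, given enough deformations, his formula holds
\emph{only} when $\mu$ vanishes.

To state the results, let $\H$ be the set of finitely ramified nearly
ordinary lifts of $\rhob$ to the rings of integers of finite extensions of
$K$. Choose an algebraic representation $r : \G \to \GL_n$ over $\O$ and, for
each $v \mid p$, a direct summand of $\O^n$ stable under $r(\B_v)$. We assume
that these choices are critical in the sense of (\ref{eq:crit}) below. Write
$\Delta$ for $r \circ \rhob$, and $V_\rho$ and $A_\rho$ for the vector space
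and the divisible module defined by $r \circ \rho$. Each $\rho \in \H$ has a
Selmer group over the cyclotomic $\Z_p$-extension $\Fi$ of $F$. Let
$\Ht \subseteq \H$ be the subset on which this group is cotorsion, so that
$\mu(\rho,r)$ and $\lambda(\rho,r)$ are defined. The local terms of \cite{We}
are
$$\delta_v(\rho,r) = \sum_{w \mid v}
\bigl(\dim_k H^1(G_w,\Delta) - \corank H^1(G_w,A_\rho)\bigr)
\qquad (v \nmid p),$$
where $w$ runs over places of $\Fi$. Finally, let $s$ be the corank over
$k[[\Gal(\Fi/F)]]$ of the Selmer group of $\Delta$.

\begin{mthm} \label{mt1}
If some $\rho_0 \in \Ht$ has $\mu(\rho_0,r)=0$, then $s=0$. If $s=0$, then
$\Ht=\H$, all of the $\mu(\rho,r)$ vanish, and
$$\lambda(\rho,r) - \sum_{v \nmid p} \delta_v(\rho,r) - a(\rho,r) - b(\rho,r)$$
is constant on $\H$.
\end{mthm}

Here $a$ and $b$ count $G_{\Fi}$-invariants in $V_\rho$ and in its Cartier
dual; see Section~\ref{s11}. They vanish under the assumptions of \cite{We},
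but cannot be omitted in general. Nothing is assumed about the centralizer or
the invariants of $\rhob$. The divisibility condition at $p$ imposed in
\cite{We} is dropped without any correction to the formula.

Our main result concerns the case $s>0$. We call $\rhob$ \emph{smoothly
liftable} if it admits smooth local deformation conditions, nearly ordinary
at $p$, with trivial dual Selmer group. This is the usual outcome of
Ramakrishna's method. Section~\ref{s33} gives the details and recalls the
regularity condition of \cite{We}.

\begin{mthm} \label{mt2}
Assume that $\Delta$ is absolutely irreducible, that it is neither the
trivial character nor the mod $p$ cyclotomic character $\omega$, and that
$s>0$.
\begin{enumerate}
\item Suppose that $\H$ is non-empty and that $r$ is non-trivial on the
maximal central torus of $\G$. Then
\begin{equation} \label{eq:diff}
\lambda(\rho,r) - \sum_{v \nmid p} \delta_v(\rho,r)
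\end{equation}
is unbounded above and below on $\Ht$. This is already true on the twists of
any one $\rho_0 \in \H$ by central characters of $p$-power order.
\item Suppose that $n \geq 2$, that $\rhob$ is regular and smoothly liftable,
and that $\rhob(G_{F(\mu_p)})$ contains a regular semisimple element. Then
\textup{(\ref{eq:diff})} is unbounded above on $\Ht$. Moreover, for every $m$
there are $\rho_1,\ldots,\rho_m \in \Ht$ with distinct $\lambda$-invariants
such that, for every $v \nmid p$, the representations $V_{\rho_i}|_{I_v}$ are
isomorphic over $\bar{\Q}_p$ and the numbers $\delta_v(\rho_i,r)$ are equal.
\end{enumerate}
In both cases the deformations can be chosen with a common $\mu$-invariant,
which is positive and as small as we please.
\end{mthm}

We normalize $\mu$ so that $p$ has $\mu$-invariant one. Part (2) applies to
representations $r$, such as the adjoint, which are unaffected by twisting.
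It shows that when $s>0$ no formula in terms of the tame ramification can
compute $\lambda$. Together the two theorems give the following criterion.

\begin{mthm} \label{mt3}
Let $\Delta$ be absolutely irreducible and different from $1$ and $\omega$,
and assume the hypotheses in \textup{(1)} or in \textup{(2)} of
Theorem~\ref{mt2}. Then $\Ht$ is non-empty, and the following are equivalent:
$\mu(\rho,r)=0$ for one $\rho \in \Ht$; $\mu(\rho,r)=0$ for all
$\rho \in \Ht$; \textup{(\ref{eq:diff})} is constant on $\Ht$;
\textup{(\ref{eq:diff})} is bounded above on $\Ht$.
\end{mthm}

The case $s>0$ does occur. For each $p \geq 7$, Example~\ref{ex} gives a
two-dimensional $\rhob$ with $s>0$, whose image contains $\SL_2(\Fp)$, to
which both parts of Theorem~\ref{mt2} apply. For elliptic curves over $\Q$
with irreducible $p$-torsion Greenberg has conjectured that $\mu=0$. We do not
prove this, but Corollary~\ref{cor:ell} shows under mild assumptions that it
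is equivalent to the boundedness of (\ref{eq:diff}) on congruent newforms of
weight two.

Formulas of this kind begin with Greenberg and Vatsal \cite{GV} and with
Emerton, Pollack and Weston \cite{EPW}. The work closest to
Theorem~\ref{mt1} is Kataoka's version of Kida's formula for strict Selmer
groups \cite{Ka}, in which the terms $a$ and $b$ already appear. We follow
his use of Selmer complexes; what has to be added is the cancellation of the
terms at $p$. For positive $\mu$, Hachimori \cite{Ha}, Ahmed and Shekhar
\cite{AS} and Lim \cite{Lim} obtain comparison theorems from congruences
modulo higher powers of $\pi$, and Lim asks what can be said for weaker
congruences. Garai, Jha and Shekhar \cite{GJS} compare the parities of
$\lambda$-invariants with no assumption on $\mu$. Bella\"iche and Pollack
\cite{BP} show that $\mu$ can be unbounded in a residually reducible family.
We know of no earlier converse to the theorems of \cite{GV,EPW,We}.

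In Section~\ref{s1} we express the Iwasawa invariants through a complex of
free modules. When $s>0$ the determinant of this complex vanishes residually,
and in Section~\ref{s2} we compute its leading term along a first order
deformation. That term is the determinant of a Bockstein map, as in
Nekov\'a\v{r}'s construction of heights \cite{Ne}. We write the Bockstein map
as a sum of values of a continuous function at Frobenius elements, and show
that second differences of this function give invertible matrices of
arbitrarily large valuation. In Section~\ref{s3} we lift the resulting first
order deformations to characteristic zero. The idea of moving Selmer groups
by twists ramified at primes chosen with Chebotarev's theorem is taken from
Mazur and Rubin \cite{MR}. The lifting argument is that of Ramakrishna
\cite{Ra}, used here with Taylor--Wiles primes.

\section{Selmer groups} \label{s1}

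Put $\Gamma=\Gal(\Fi/F)$, $\Lambda=\O[[\Gamma]]$ and $\Omega=k[[\Gamma]]$,
and let $\Psi : G_F \to \Gamma$ be the tautological character. Let $\KK$ be
the fraction field of $\Omega$, with normalized valuation $\ord$, and let
$\val$ be the valuation on $\bar{\Q}_p$ with $\val p=1$. If the dual of a
cotorsion $\Lambda$-module has characteristic ideal $(\pi^m f)$ with
$\pi \nmid f$, we set $\mu=m\val\pi$ and $\lambda=\ord(f \bmod \pi)$. Neither
changes when $K$ is enlarged.

\subsection{Filtered Galois representations} \label{s11}

Let $R$ be a complete noetherian local ring with residue field $k$. A
\emph{filtered representation} over $R$ is a free $R$-module $T$ of finite
rank $n$, with a continuous finitely ramified action of $G_F$ and a
$G_v$-stable direct summand $T_v^+$ for each $v \mid p$. We put
$T_v^-=T/T_v^+$ and $\Delta=T \otimes_R k$. We call $T$ \emph{critical} if
\begin{equation} \label{eq:crit}
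\sum_{v \mid p} [F_v:\Q_p] \rank T_v^- =
\sum_{v \text{ real}} \dim_k \Delta^{c_v=-1} + \sum_{v \text{ complex}} n,
\end{equation}
where $c_v$ is complex conjugation. The setting of \cite{We} is the case in
which $\rank T_v^-$ does not depend on $v$. The dual $T^*=\Hom_R(T,R(1))$,
filtered by the annihilators of the $T_v^+$, is critical when $T$ is.

For $R=\O$ put $A=T \otimes K/\O$. The Selmer group of \cite{We} is
$$\Sel(\Fi,A)=\ker\Bigl(H^1(\Fi,A) \to \prod_{w \nmid p} H^1(G_w,A) \times
\prod_{w \mid p} H^1(I_w,A_w^-)\Bigr).$$
When it is cotorsion we write $\mu(T)$ and $\lambda(T)$ for its invariants.
Set
$$a(T)=\rank_{\O} T^{G_{\Fi}}, \qquad
b(T)=\rank_{\O}\Bigl((T^*)^{G_{\Fi}} \cap \bigcap_{w \mid p} T_w^{*+}\Bigr),$$
and for finite $v \nmid p$ set
$$\ell_v=\sum_{w \mid v} \dim_k H^1(G_w,\Delta), \qquad
\delta_v(T)=\ell_v-\sum_{w \mid v} \corank_{\O} H^1(G_w,A).$$
For such $w$ the group $G_w/I_w$ has pro-order prime to $p$, so that
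$H^1(G_w,M)=(M_{I_w}(-1))^{G_w/I_w}$ for $M=\Delta$ or $A$. Hence
$\ell_v=\sum_{w \mid v}\dim_k H^0(G_w,\Delta^*)$, and $\delta_v(T)=0$ if $T$
is unramified at $v$.

\subsection{Selmer complexes} \label{s12}

We always let $\Sigma$ be a finite set of places which contains the
archimedean places, the places above $p$, the ramified places of the module
in question, and at least one finite place prime to $p$. Write
$\GS=\Gal(F_\Sigma/F)$. For a $\GS$-module $M$ with submodules $M_v^+$, let
$\tH^i_\Sigma(M)$ be the cohomology of the complex of continuous cochains
$$C^i(\GS,M) \oplus \bigoplus_{v \mid p} C^{i-1}(G_v,M_v^-), \qquad
d(c,(c_v))=(dc,(c|_{G_v}-dc_v)).$$
We define $\tH^i_\Sigma(\Fi,M)$ in the same way over $\Fi$.

\begin{lemma} \label{lemma:perfect}
Let $T$ be critical over $R$. The Selmer complex of
$T \otimes R[[\Gamma]](\Psi)$ is represented by a minimal complex
$$P(T)=[P^0 \to P^1 \to P^2]$$
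of free $R[[\Gamma]]$-modules, whose formation commutes with base change in
$R$. We have $\rank P^i=\dim_k \tH^i_\Sigma(\Delta)$, and the alternating sum
of these ranks is zero. If $R=\O$ \textup{(}resp.\ $R=k$\textup{)}, the
homology of $\Hom(P(T),R[[\Gamma]])$ is Pontryagin dual to
$\tH^i_\Sigma(\Fi,A)$ \textup{(}resp.\ $\tH^i_\Sigma(\Fi,\Delta)$\textup{)},
up to inversion on $\Gamma$.
\end{lemma}
\begin{proof}
The cochain complexes of $\GS$ and of $G_v$ with finite free coefficients are
perfect and commute with derived base change \cite[Proposition 1.6.5]{FK}.
This gives $P(T)$, unique up to isomorphism, and its ranks. As $\Sigma$
contains a finite place prime to $p$, the Poitou--Tate sequence shows that
$H^2(\GS,\Delta)$ surjects onto $\bigoplus_{v \mid p} H^2(G_v,\Delta)$, so
$\tH^3_\Sigma(\Delta)=0$. The alternating sum vanishes by (\ref{eq:crit}) and
Tate's Euler characteristic formulas. For the last assertion, tensor with the
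Pontryagin dual of $R[[\Gamma]]$ and use Shapiro's lemma.
\end{proof}

\subsection{Iwasawa invariants} \label{s13}

Let $T$ be critical over $\O$, and abbreviate $\tH^i_\Sigma(\Fi,A)$ to
$\tH^i$. The groups $\Sel(\Fi,A)$ and $\tH^1$ differ by cofinitely generated
$\O$-modules. Thus one is cotorsion exactly when the other is, and they then
have the same $\mu$-invariant.

\begin{proposition} \label{prop:lambda}
If $\Sel(\Fi,A)$ is cotorsion, then
$$\lambda(T)-\sum_{v \nmid p}\delta_v(T)-a(T)-b(T)
=\lambda(\tH^1)-\lambda(\tH^0)-\sum_{v \in \Sigma,\ v \nmid p\infty}\ell_v.$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:perfect} the dual of $\tH^2$ is torsion-free of rank
zero, so $\tH^2=0$. Each $G_w$ has $p$-cohomological dimension at most one.
Hence $H^2(F_\Sigma/\Fi,A)=0$ and we have an exact sequence
\begin{multline*}
0 \to \tH^0 \to A^{G_{\Fi}} \to \bigoplus_{w \mid p}(A_w^-)^{G_w} \to \tH^1 \\
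\to H^1(F_\Sigma/\Fi,A) \to \bigoplus_{w \mid p} H^1(G_w,A_w^-) \to 0.
\end{multline*}
Let $S \subseteq H^1(F_\Sigma/\Fi,A)$ be the inverse image of
$\mathcal U=\bigoplus_{w \mid p} H^1(G_w/I_w,(A_w^-)^{I_w})$. For $w \mid p$
we have $G_w/I_w \cong \hat{\Z}$, so $\mathcal U$ and
$\bigoplus (A_w^-)^{G_w}$ have the same corank. Therefore
$$\lambda(S)=\lambda(\tH^1)-\lambda(\tH^0)+a(T).$$
The Selmer group is the kernel of the map from $S$ to
$\mathcal T=\bigoplus H^1(G_w,A)$, the sum being over the $w \nmid p$ above
$\Sigma$. It remains to show that the cokernel of this map has corank $b(T)$.
It is the quotient of
$$C=\coker\Bigl(H^1(F_\Sigma/\Fi,A) \to \mathcal T \oplus
\bigoplus_{w \mid p} H^1(G_w,A_w^-)\Bigr)$$
by the image of $\mathcal U$.

Since $H^2(F_\Sigma/\Fi,A)=0$, Poitou--Tate duality identifies the dual of
$C$ with $H^1(P(T^*))$. This module is torsion because $C$ is a quotient of
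$\mathcal T$. By Lemma~\ref{lemma:perfect} and universal coefficients it is
therefore $\Ext^1_\Lambda(Z,\Lambda)$, where $Z$ is the dual of
$\tH^0_\Sigma(\Fi,T^* \otimes K/\O)$. As $Z$ is finitely generated of rank
$b(T)$ over $\O$, the corank of $C$ is $b(T)$.

Finally we show that $\mathcal U$ has finite image in $C$. Fix
$w \mid v \mid p$ and let $B$ be the divisible part of $(A_w^-)^{I_w}$. It is
enough to treat $H^1(G_w/I_w,B)$. The torsion submodule of the first Iwasawa
cohomology group of a lattice is functorially its module of $G_w$-invariants
(see \cite[Section 3.2]{Ka}). By local duality, the largest cotorsion
quotient of $H^1(G_w,B)$ is thus $B(-1)_{G_w}$, and the map to $C$ factors
through it. Now $G_v/I_w$ is abelian, so any $g \in G_v$ defines an
automorphism $g_B$ of the $G_v$-module $B$. The map
$$H^1(G_w/I_w,B) \to B(-1)_{G_w}$$
commutes with both $g$ and $g_B$. But $g$ acts as $g_B$ on the source and as
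$\cyc(g)^{-1}g_B$ on the target, $\cyc$ being the cyclotomic character. The
image is killed by $\cyc(g)-1$ for all $g \in G_v$, and so is finite.
\end{proof}

\section{Residual Selmer groups} \label{s2}

In this section $\Delta$ is a fixed critical filtered representation over
$k$. A \emph{lift} of $\Delta$ is a filtered representation over the ring of
integers of a finite extension of $K$ whose reduction is $\Delta$, with
scalars extended.

\subsection{The residual corank} \label{s21}

Put $\DD=\Delta \otimes_k \Omega(\Psi)$, $D=\DD \otimes_\Omega \KK$ and
$D^*=\Hom_{\KK}(D,\KK(1))$. For a finite set $Q$ of places outside $\Sigma$,
the localization sequence and the vanishing of $\tH^3_\Sigma(\DD)$ give
$\tH^1_\Sigma(\DD)=\tH^1_{\Sigma \cup Q}(\DD)$ and an exact sequence
\begin{equation} \label{eq:loc}
0 \to \tH^2_\Sigma(\DD) \to \tH^2_{\Sigma \cup Q}(\DD) \to
\bigoplus_{v \in Q} \DD(-1)/(\Fr_v-1) \to 0.
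\end{equation}
Here we use that $\Fr_v-1$ is injective on $\DD(-1)$. The summand at $v$ is
dual to $\bigoplus_{w \mid v}H^0(G_w,\Delta^*)$, so it has length $\ell_v$.
Thus $\tH^i(D)=\tH^i_\Sigma(D)$ is independent of $\Sigma$. As $\tH^0(D)=0$,
Lemma~\ref{lemma:perfect} allows us to define
$$s=\dim_{\KK}\tH^1(D)=\dim_{\KK}\tH^2(D)
=\corank_\Omega \tH^1_\Sigma(\Fi,\Delta).$$

\begin{proposition} \label{prop:zero}
Let $T$ be a lift of $\Delta$. Then $s=0$ if and only if $\Sel(\Fi,A)$ is
cotorsion with $\mu(T)=0$. In this case
$\lambda(T)-\sum_{v \nmid p}\delta_v(T)-a(T)-b(T)$ does not depend on $T$.
\end{proposition}
\begin{proof}
We may assume that $T$ is defined over $\O$. The cohomology sequence of
$0 \to \Delta \to A \xrightarrow{\pi} A \to 0$ shows that
$\tH^1_\Sigma(\Fi,\Delta)$ is finite if and only if $\tH^1[\pi]$ is finite.
This is the first assertion. If $s=0$, the dual of
$\tH^2_\Sigma(\Fi,\Delta)$ is a torsion-free $\Omega$-module of rank zero and
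so vanishes. The same sequence then gives
$$\lambda(\tH^1)-\lambda(\tH^0)=\dim_k\tH^1_\Sigma(\Fi,\Delta)
-\dim_k\tH^0_\Sigma(\Fi,\Delta).$$
Given two lifts, apply Proposition~\ref{prop:lambda} with one $\Sigma$ for
both.
\end{proof}

For the rest of Section~\ref{s2} we assume that $s>0$ and that
$H^0(F,\Delta)=H^0(F,\Delta^*)=0$. Since $\Gamma$ is pro-$p$, every lift then
has $a=b=0$.

For finite $v \nmid p$ all of the groups $H^i(G_v,D)$ vanish. For $i=0$ this
is because $\Psi(G_v)$ is infinite; the cases $i=2,1$ follow from local
duality and the Euler characteristic formula. Global duality for Selmer
complexes \cite[Theorem 6.3.4]{Ne} therefore gives a perfect pairing
$$[\ ,\ ] : \tH^2(D) \times \tH^1(D^*) \to \KK.$$
Up to sign it has the following description (compare \cite{Fl}). Represent
the two classes by $(c,(c_v))$ and $(y,(m_v^*))$, and lift $c_v$ and $m_v^*$
to cochains with values in $D$ and $D^*$. For finite $v \in \Sigma$ prime to
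$p$, choose $c_v$ with $dc_v=c|_{G_v}$ and put $m_v^*=0$. Choose a cochain
$\eta$ on $\GS$ with $d\eta=c \cup y$. Then the value of the pairing is
\begin{equation} \label{eq:pair}
\sum_{v \in \Sigma,\ v \nmid \infty}
\inv_v\bigl(c_v \cup y+(c-dc_v) \cup m_v^*-\eta\bigr).
\end{equation}
Enlarging $\Sigma$ does not change this value, since unramified cochains may
be used at the new places. We fix $\Sigma$, and cocycles $x_1,\ldots,x_s$ and
$y_1,\ldots,y_s$ on $\GS$ which represent bases of
$\tH^1(D) \subseteq H^1(\GS,D)$ and $\tH^1(D^*) \subseteq H^1(\GS,D^*)$.

\subsection{First order deformations} \label{s22}

Let $W$ be a finite $k[\GS]$-module with an equivariant linear map
$W \to \End_k\Delta$. Let $h$ be a $W$-valued cocycle on $G_{\Sigma \cup Q}$
which is \emph{trivial at $\Sigma$}: for each $v \in \Sigma$ we are given
$\xi_v \in W$ with $h|_{G_v}=d\xi_v$. Define a filtered representation
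$\Delta_h$ over the dual numbers $k[\epsilon]$ by letting $g$ act on
$\Delta[\epsilon]$ as $(1+\epsilon h(g))g$, with submodules
$(1-\epsilon\xi_v)\Delta_v^+[\epsilon]$. As an extension of $\Delta$ by
itself it has a connecting map
$$\beta_h : \tH^1_{\Sigma \cup Q}(\DD) \to \tH^2_{\Sigma \cup Q}(\DD).$$
Let $M(h)$ be the $s \times s$ matrix over $\KK$ with entries
$[\beta_h x_i,y_j]$.

\begin{proposition} \label{prop:lead}
There is an integer $c_0$, independent of $Q$ and $h$, with the following
property. Let $\O'$ be the ring of integers of a finite extension of $K$,
with maximal ideal $\fm$, and let $\varpi \in \O'$ satisfy
$0<\val\varpi<\val\pi$. Let $T$ be a lift of $\Delta$ to $\O'$, unramified
outside $\Sigma \cup Q$, such that $T/\varpi\fm T$ is the base change of
$\Delta_h$ along $k[\epsilon] \to \O'/\varpi\fm$, $\epsilon \mapsto \varpi$.
If $\det M(h) \neq 0$, then $\Sel(\Fi,A)$ is cotorsion and
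$$\mu(T)=s\val\varpi, \qquad
\lambda(T)-\sum_{v \nmid p}\delta_v(T)=c_0+\ord\det M(h).$$
\end{proposition}
\begin{proof}
Form the complexes of Lemma~\ref{lemma:perfect} for $\Sigma \cup Q$. They
have $P^0=0$, so each is given by a square matrix. Write the matrix of
$P(\Delta_h)$ as $\Phi_0+\epsilon\Phi_1$, with $\Phi_0,\Phi_1$ over $\Omega$.
We may assume that $\Phi_0=\diag(d_1,\ldots,d_l,0,\ldots,0)$, with $s$ zeros
and all $d_i \neq 0$. The map $\beta_h : \ker\Phi_0 \to \coker\Phi_0$ is
induced by $\Phi_1$. If $\Phi'$ is the lower right $s \times s$ block of
$\Phi_1$, then $\det\Phi' \neq 0$ and $\coker\beta_h$ has length
$\ord(d_1 \cdots d_l \det\Phi')$.

In suitable bases the matrix $\Phi$ of $P(T)$ is congruent to
$\Phi_0+\varpi\Phi_1$ modulo $\varpi\fm$. Its last $s$ rows are divisible by
$\varpi$, and
$$\varpi^{-s}\det\Phi \equiv d_1 \cdots d_l \det\Phi' \pmod{\fm}.$$
The transpose of $\Phi$ presents the dual of $\tH^1_{\Sigma \cup Q}(\Fi,A)$.
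This group is therefore cotorsion, its $\mu$-invariant is $s\val\varpi$, and
its $\lambda$-invariant is the length of $\coker\beta_h$.

The source of $\beta_h$ is a free module which does not depend on $Q$. By
(\ref{eq:loc}) the target contains the fixed module $\tH^2_\Sigma(\DD)$ with
colength $\sum_{v \in Q}\ell_v$. So $\coker\beta_h$ has length
$$c_1+\sum_{v \in Q}\ell_v+\ord\det M(h),$$
where $c_1$ depends only on $\Delta$, $\Sigma$ and the bases $x_i$, $y_j$.
When we substitute this in Proposition~\ref{prop:lambda} for $\Sigma \cup Q$,
the terms $\ell_v$ with $v \in Q$ cancel.
\end{proof}

\subsection{A local formula} \label{s23}

Fix a primitive $p$-th root of unity, and use it to identify $k(1)$ with $k$
as vector spaces. At each $v \notin \Sigma$ we may choose a decomposition
group as we wish. We then choose a generator $\tau_v$ of the pro-$p$ tame
inertia group so that the local pairing is given by
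\begin{equation} \label{eq:tame}
\inv_v(h \cup \phi)=\langle h(\tau_v),\phi(\Fr_v)\rangle
\end{equation}
for unramified cocycles $\phi$ with values in $W^*$.

There is an equivariant pairing $D \times D^* \to W^* \otimes_k \KK$ which
sends $(\alpha,\alpha^*)$ to the functional
$N \mapsto \langle N\alpha,\alpha^*\rangle$. Through it we regard
$x_i \cup y_j$ as a cocycle with values in $W^* \otimes \KK$.

\begin{lemma} \label{lemma:formula}
Suppose that $x_i \cup y_j=dz_{ij}$ for cochains $z_{ij}$ on $\GS$. For
$N \in W$, and $g \in \GS$ with $\Psi(g) \neq 1$, define the matrix
$$f_N(g)=\Bigl(\langle N,z_{ij}(g)\rangle
-\langle N(g-1)^{-1}x_i(g),y_j(g)\rangle\Bigr)_{i,j}.$$
Then $M(h)=\sum_{v \in Q} f_{h(\tau_v)}(\Fr_v)$ for every $h$ which is
trivial at $\Sigma$.
\end{lemma}

The operators $g \pm 1$ are invertible on $D$, because $\Psi(g)$ is
transcendental over $k$. So $f_N$ is a continuous function on the open set
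where $\Psi \neq 1$.

\begin{proof}
We drop the indices $i,j$. Lift the Selmer cocycle $(x,(m_v))$ to the cochain
$(x,((1-\epsilon\xi_v)m_v))$ for $\Delta_h$. On $G_v$ the map
$1-\epsilon\xi_v$ intertwines the undeformed and deformed actions. Taking the
differential, we find that $\beta_h x$ is represented by
$(h \cup x,(\xi_v \cup x))$.

Evaluate (\ref{eq:pair}) for $\Sigma \cup Q$, with $c=h \cup x$ and
$\eta=-h \cup z$. At each finite $v \in \Sigma$ take $c_v=\xi_v \cup x$. Then
$dc_v=c|_{G_v}$, and the local term is the invariant of
$$\xi_v \cup x \cup y+d\xi_v \cup z=d(\xi_v \cup z),$$
which is zero. At $v \in Q$ we have $x|_{G_v}=dm_v$ with
$m_v=(\Fr_v-1)^{-1}x(\Fr_v)$, and we take $c_v=-h \cup m_v$. The local term
is $\inv_v(h \cup (z-m_v \cup y))$. Since $z-m_v \cup y$ is an unramified
cocycle on $G_v$, the lemma follows from (\ref{eq:tame}).
\end{proof}

\subsection{Existence of first order deformations} \label{s24}

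The next proposition is the main step in the proof of Theorem~\ref{mt2}.

\begin{proposition} \label{prop:key}
Assume that $\Delta$ is absolutely irreducible. Let $\sigma \in \GS$ have
pro-order prime to $p$ and fix $\mu_p$. Let $N \in W^{\sigma}$ act
non-trivially on $\Delta$, and let $U$ be an open subgroup of $\GS$. Then
there is a set $\mathcal N \subseteq \Z$, unbounded above, and also unbounded
below if $\sigma=1$, with the following property.

For each finite $J \subseteq \mathcal N$ there are a finite set $Q$ of places
outside $\Sigma$, with $\Fr_v \in U\sigma$ for $v \in Q$, and $W$-valued
cocycles $h_j$ \textup{(}$j \in J$\textup{)} on $G_{\Sigma \cup Q}$, trivial
at $\Sigma$, such that
$$h_j(\tau_v)=\pm N \quad \text{for all } v \in Q, \qquad
\ord\det M(h_j)=j.$$
\end{proposition}
\begin{proof}
We first arrange that Lemma~\ref{lemma:formula} applies. The finite group
$H^2(\GS,W^*)$ is killed by restriction to some open normal subgroup $U_0$.
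The dual of the surjection $W'=\Ind_{U_0}^{\GS}W \to W$ then induces zero on
$H^2(\GS,-)$. As $\sigma$ has pro-order prime to $p$, we can lift $N$ to
$(W')^\sigma$. The proposition for $W'$ implies it for $W$, so we may assume
that the $z_{ij}$ exist. Write $f=f_N$.

Shrink $U$ so that it is normal, acts trivially on $\Delta$, $W$ and $\mu_p$,
and is killed by each of the finitely many cocycles $\GS \to W^*$. Suppose
that $\Fr_v \in U\sigma$ for all $v \in Q$, and that elements
$\gamma_v \in \Fp$ have sum zero. For $\phi \in H^1(\GS,W^*)$ we then have
$$\sum_{v \in Q}\langle \gamma_v N,\phi(\Fr_v)\rangle
=\sum_{v \in Q}\gamma_v\langle N,\phi(\sigma)\rangle=0.$$
By the Poitou--Tate sequence there is a cocycle $h$ on $G_{\Sigma \cup Q}$,
trivial at $\Sigma$, with $h(\tau_v)=\gamma_v N$ for $v \in Q$.
Lemma~\ref{lemma:formula} gives
\begin{equation} \label{eq:sum}
M(h)=\sum_{v \in Q}\gamma_v f(\Fr_v).
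\end{equation}

Let $\mathcal I$ be the additive group of finite sums $\sum_l\gamma_l f(g_l)$
with $g_l \in U\sigma$, $\Psi(g_l) \neq 1$, $\gamma_l \in \Fp$ and
$\sum_l\gamma_l=0$. Let $\mathcal N$ be the set of values of $\ord\det$ on
the invertible matrices in $\mathcal I$. Given $J$, choose for each $j \in J$
such a matrix $\sum_l\gamma_{jl}f(g_l)$, using one finite list of $g_l$. By
Chebotarev's theorem we may choose, for each $l$, $p$ new places whose
Frobenius elements are very close to $g_l$. Let $Q$ consist of all of these.
As $p$ is odd, each $\gamma_{jl}$ is a sum of exactly $p$ signs. Use these
signs as the $\gamma_v$ in (\ref{eq:sum}). Since $f$ is continuous and
$\ord\det$ is locally constant on $\GL_s(\KK)$, we obtain the required $h_j$.

It remains to prove that $\mathcal N$ is unbounded. Put
$U_\infty=U \cap \ker\Psi$. This group acts trivially on $D$ and $D^*$, so
$$\theta=(x_1,\ldots,x_s,y_1,\ldots,y_s) : U_\infty \to D^s \oplus (D^*)^s$$
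is a $\GS$-equivariant homomorphism. We claim that its image $\Theta$ spans
the target over $\KK$. Let $u \in U$ topologically generate
$U/U_\infty \cong \Z_p$. It acts on $D$ and $D^*$ by the scalars $t=\Psi(u)$
and $t^{-1}$, which differ from $1$ and from each other. Hence
$H^1(\GS/U_\infty,D)=0$, so the $x_i$ remain linearly independent on
$U_\infty$, and likewise the $y_j$. Also $D$ and $D^*$ are absolutely
irreducible and not isomorphic. A proper submodule of $D^s \oplus (D^*)^s$ is
thus killed by a non-trivial linear combination of the first $s$ coordinates
or of the last $s$ coordinates. This proves the claim. Note also that
$\Theta$ is stable under $u+u^{-1}-2$, which acts as the \emph{scalar}
$$\kappa=t+t^{-1}-2, \qquad 0<\ord\kappa<\infty.$$

Fix $\sigma' \in U\sigma$ with $\Psi(\sigma') \neq 1$, and let
$g \in U_\infty$. We have $x_i(g^m\sigma')=mx_i(g)+x_i(\sigma')$, and
similarly for $y_j$. The equation $dz_{ij}=x_i \cup y_j$ gives
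$$\langle N,z_{ij}(gg')\rangle=\langle N,z_{ij}(g)\rangle
+\langle N,z_{ij}(g')\rangle-\langle Nx_i(g),y_j(g')\rangle
\qquad (g' \in \GS).$$
Thus the second difference in $m$ of the first term of $f(g^m\sigma')$ is
$-\langle Nx_i(g),y_j(g)\rangle$, and that of the second term is
$-2\langle N(\sigma'-1)^{-1}x_i(g),y_j(g)\rangle$. Adding these,
\begin{equation} \label{eq:second}
f(g^2\sigma')-2f(g\sigma')+f(\sigma')=-q(\theta(g)),
\end{equation}
where $q : D^s \oplus (D^*)^s \to M_s(\KK)$ is the quadratic map
$$q\bigl((\alpha_i),(\alpha_j^*)\bigr)=
\Bigl(\bigl\langle N(\sigma'+1)(\sigma'-1)^{-1}\alpha_i,\alpha_j^*
\bigr\rangle\Bigr)_{i,j}.$$

By (\ref{eq:second}) the additive group $\mathcal B$ generated by $q(\Theta)$
lies in $\mathcal I$. As $p$ is odd, $\mathcal B$ is also generated by the
values on $\Theta \times \Theta$ of the bilinear map attached to $q$. It is
therefore an $\Fp[\kappa]$-module. Its $\KK$-span is all of $M_s(\KK)$, by
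the claim and because $N(\sigma'+1)(\sigma'-1)^{-1}$ is non-zero on $D$. So
$\mathcal B$ contains the $\Fp[\kappa]$-span of a basis of $M_s(\KK)$. As
$\Fp[\kappa]$ is infinite, the determinant cannot vanish on this span. Choose
an invertible $M_0 \in \mathcal B$. The matrices $\kappa^m M_0$ show that
$\mathcal N$ is unbounded above.

If $\sigma=1$, then $\sigma'$ acts on $D$ as the scalar $t'=\Psi(\sigma')$.
Hence $\mathcal B$ is $(t'+1)/(t'-1)$ times a group which does not depend on
$\sigma'$. Letting $t'$ tend to $1$ shows that $\mathcal N$ is unbounded
below.
\end{proof}

\section{Galois deformations} \label{s3}

\subsection{Nearly ordinary lifts} \label{s31}

We return to $\rhob$ and $r$. For a local $\O$-algebra $R$, let
$\widehat{\G}(R)$ be the kernel of reduction on $\G(R)$. A lift $\rho$ of
$\rhob$ to $R$ is \emph{nearly ordinary} if for each $v \mid p$ there is
$g_v \in \widehat{\G}(R)$ with $g_v\rho(G_v)g_v^{-1} \subseteq \B_v(R)$. We
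include the $g_v$ in the data of an element of $\H$. Translating the chosen
summands of $\O^n$ by $r(g_v)^{-1}$ makes $r \circ \rho$ a filtered
representation $T_\rho$ which lifts $\Delta$. The invariants $\mu$,
$\lambda$, $\delta_v$, $a$ and $b$ of $(\rho,r)$ are those of $T_\rho$. With
these definitions Theorem~\ref{mt1} is a case of
Proposition~\ref{prop:zero}.

The terms $a$ and $b$ are needed. Over $\Q$ each of $\Z_p$ and $\Z_p(1)$, with
its critical filtration, has $s=0$ and $a+b=1$. Its twist by a character of
order $p$ and prime conductor has $a+b=0$.

\subsection{Twists} \label{s32}

\begin{proof}[Proof of Theorem~\ref{mt2}(1)]
Enlarge $K$ so that $\rho_0$ is defined over $\O$. Since $r$ is absolutely
irreducible, there is a central cocharacter $\nu$ of $\G$ for which
$r(\nu(z))$ is the scalar $z^d$ with $d \neq 0$. Take $\Sigma$ so large that
$\rho_0$ is unramified outside $\Sigma$ and the $\Sigma$-class group of $F$ is
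trivial. Let $\zeta$ be a root of unity of order $p^e$, with $e$ so large
that $\varpi=\zeta^d-1$ has $\val\varpi<\val\pi$.

Apply Proposition~\ref{prop:key} to $W=k$ acting by scalars, with $N=1$ and
$\sigma=1$. For $U$ take the subgroup fixing all $p^e$-th roots of all
$\Sigma$-units of $F$. At $v \in Q$ the residue field contains $\mu_{p^e}$
and every $\Sigma$-unit is a $p^e$-th power in it. Class field theory thus
gives a character $\psi_v : G_F \to \Z/p^e$ which is unramified outside $v$,
is trivial on the decomposition groups at $\Sigma$, and has
$\psi_v(\tau_v)=1$.

Put $\psi=\sum_{v \in Q}\pm\psi_v$, with the signs of $h_j$. The difference
between $h_j$ and $\psi \bmod p$ is everywhere unramified and trivial at
$\Sigma$, so it is zero. The twist $\rho=\rho_0 \cdot \nu(\zeta^{\psi})$ lies
in $\H$, and $T_\rho=T_{\rho_0} \otimes (1+\varpi)^{\psi}$ reduces modulo
$\varpi\fm$ to the base change of $\Delta_{h_j}$. By
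Proposition~\ref{prop:lead} we have $\rho \in \Ht$ and
$\mu(\rho,r)=s\val\varpi$, while (\ref{eq:diff}) equals $c_0+j$. Here $j$ is
any element of $\mathcal N$, and $\val\varpi$ tends to zero as $e$ grows.
\end{proof}

\subsection{Smooth deformation problems} \label{s33}

We say that $\rhob$ is \emph{regular} if
$H^0(G_v,\operatorname{Lie}\G_k/\operatorname{Lie}\B_{v,k})=0$ for all
$v \mid p$. The filtration of a nearly ordinary lift is then independent of
the $g_v$ \cite[Section 3.2]{We}.

Let $\G'$ be the derived group of $\G$, and let $\fa$ be its Lie algebra over
$k$ with the adjoint action. Fix a finitely ramified lift
$G_F \to (\G/\G')(\O)$ of the projection of $\rhob$. From now on all local
and global lifts are required to induce it. A \emph{smooth condition} at $v$
is a quotient of the universal lifting ring of $\rhob|_{G_v}$ which is
formally smooth over $\O$ and stable under conjugation by $\widehat{\G}$. Its
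tangent space consists of the cocycles whose classes lie in a certain
subspace $L_v \subseteq H^1(G_v,\fa)$.

\begin{defn}
We call $\rhob$ \emph{smoothly liftable} if, for some choice of the
projection to $\G/\G'$ and of $\Sigma$, there are smooth conditions at the
finite places of $\Sigma$, consisting of nearly ordinary lifts when
$v \mid p$, such that
$$\{\phi \in H^1(\GS,\fa^*) : \phi|_{G_v} \in L_v^{\perp}
\text{ for all finite } v \in \Sigma\}=0.$$
\end{defn}

This property survives enlarging $K$, and enlarging $\Sigma$ with the
unramified condition at the new places.

\begin{proof}[Proof of Theorem~\ref{mt2}(2)]
Choose $\sigma \in \GS$ which fixes $\mu_p$ and has regular semisimple image.
Replacing $\sigma$ by its prime-to-$p$ part does not change this image. After
enlarging $K$, we have $\rhob(\sigma) \in \mathrm S(k)$ for a split maximal
torus $\mathrm S$ of $\G$. As $r$ is irreducible and $n \geq 2$, two of its
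weights differ by a root. Let $\nu$ be the corresponding coroot and put
$N=d\nu(1) \in \fa^\sigma$. Two eigenvalues of $N$ on $\Delta$ differ by $2$,
so $N$ acts non-trivially.

Let $\zeta$ have order $p^e$, with $e$ so large that $\varpi=\zeta-1$ has
$\val\varpi<\val\pi$. Apply Proposition~\ref{prop:key} to $W=\fa$, taking for
$U$ the subgroup of $\ker\rhob$ which fixes $\mu_{p^e}$. Let $h=h_j$ be one
of the cocycles obtained. Put
$$R=\O[X]/((1+X)^{p^e}-1),$$
which surjects onto $k[\epsilon]$ by $X \mapsto \epsilon$. We shall lift
$\rho_h=(1+\epsilon h)\rhob$ to $R$.

At $v \in \Sigma$ we impose the given smooth condition. It is satisfied by
$\rho_h$, since $h$ is trivial at $\Sigma$. At $v \in Q$ choose a character
$\psi_v : G_v \to \Z/p^e$ with $\psi_v(\tau_v)=\pm 1$, the sign being that of
$h(\tau_v)$. Here we allow the $\widehat{\G}$-conjugates of the lifts
\begin{equation} \label{eq:tw}
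\rho' \cdot \nu\bigl((1+X)^{\psi_v}\bigr), \qquad
\rho' \text{ unramified with values in } \mathrm S,
\end{equation}
over quotients of $R$, and we put $L_v=H^1_{\ur}(G_v,\fa)$. These lifts can
be lifted further along any surjection of quotients of $R$. As
$\rhob(\Fr_v)$ is regular, each class in $L_v$ is represented by an
unramified cocycle with values in $\fa \cap \operatorname{Lie}\mathrm S_k$.
The allowed lifts across a small extension are therefore stable under
twisting by cocycles with class in $L_v$. In particular $\rho_h|_{G_v}$ is
allowed, because $h-\psi_v N$ is unramified.

The dual Selmer group for $(L_v)_{v \in \Sigma \cup Q}$ is the same as that
for $\Sigma$, so it vanishes. By the Poitou--Tate sequence,
$H^2(G_{\Sigma \cup Q},\fa)$ injects into $\bigoplus_v H^2(G_v,\fa)$, and
$H^1(G_{\Sigma \cup Q},\fa)$ surjects onto $\bigoplus_v H^1(G_v,\fa)/L_v$.
The injectivity lets us lift a global representation satisfying the local
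conditions across a small extension. The surjectivity lets us adjust the lift
so that it satisfies them again. Passing from $k[\epsilon]$ to $R$ by small
extensions, we obtain the desired lift.

Specializing $X$ to $\varpi$ gives $\rho_j \in \H$. By regularity, the
filtration on $r \circ \rho_h$ is that of $\Delta_h$. So
Proposition~\ref{prop:lead} applies: $\rho_j \in \Ht$,
$\mu(\rho_j,r)=s\val\varpi$, and (\ref{eq:diff}) equals $c_0+j$. This proves
that (\ref{eq:diff}) is unbounded above.

Now compare the $\rho_j$ for $j \in J$. At $v \in Q$, inertia acts through
$\tau_v \mapsto \nu(\zeta)^{\pm 1}$ up to conjugacy, and a Weyl reflection
exchanges the two signs. For both signs the inertia coinvariants in
(\ref{eq:tw}) are the same sum of weight spaces of $\mathrm S$. The action of
the prime-to-$p$ group $G_w/I_w$ on that sum is determined by $\rhob$. So
$\delta_v$ is also independent of $j$.

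At a finite $v \in \Sigma$ prime to $p$, let $v'$ be a place above $v$ in the
splitting field of $\Delta$, with residue field of order $q'$. In any lift,
$I_{v'}$ acts through its pro-$p$ quotient, and a generator is conjugate to
its $q'$-th power. Its eigenvalues thus have order dividing $(q')^{n!}-1$.
Hence a fixed open subgroup of $I_v$ acts unipotently in every lift. This
leaves finitely many possibilities for $V_\rho|_{I_v}$ over $\bar{\Q}_p$, and
also $0 \leq \delta_v \leq \ell_v$. These bounds do not depend on $J$. If $J$
is large enough, $m$ of the $\rho_j$ therefore agree in these data at all such
$v$. Their $\lambda$-invariants are distinct.
\end{proof}

Theorem~\ref{mt3} follows. In both cases $\H$ is non-empty, in the second by
the lifting argument just given with $Q$ empty. If $s=0$, all four statements
hold by Theorem~\ref{mt1}. If $s>0$, all four fail by Theorems~\ref{mt1}
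and~\ref{mt2}.

Irreducibility cannot simply be deleted from Theorem~\ref{mt3}. Take $F=\Q$,
$\G=\GL_1$, $\rhob=\omega$ and $r(z)=\diag(z,z^2)$, filtered by the first
coordinate. The odd summand has no local condition at $p$, so $\Ht$ is empty.

\subsection{The case of $\GL_2$} \label{s34}

We recall Ramakrishna's argument \cite{Ra,Ta} in the form that we need.

\begin{lemma} \label{lemma:ram}
Let $p \geq 7$ be unramified in $F$. Let $\rhob : G_F \to \GL_2(\Fp)$ be odd
at every real place, with image containing $\SL_2(\Fp)$. Suppose that for
each $v \mid p$ it is an extension of a character $\chi_2$ by a character
$\chi_1$, with $\chi_1/\chi_2 \neq 1,\omega$. Then $\rhob$ is regular and
smoothly liftable.
\end{lemma}
\begin{proof}
Regularity says that $\chi_1 \neq \chi_2$. Fix the Teichm\"uller lift of the
determinant, and write $h^0_v=\dim H^0(G_v,\fa)$. At $v \nmid p$ the minimally
ramified lifts form a smooth condition with $\dim L_v=h_v^0$
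\cite[Section 2.4.4]{CHT}. At $v \mid p$ the trace zero Borel subalgebra has
trivial $H^2$, so the nearly ordinary lifts form a smooth condition with
$\dim L_v=h_v^0+2[F_v:\Q_p]$. By the Greenberg--Wiles formula, the dimension
of the Selmer group exceeds that of the dual Selmer group by the number of
archimedean places.

Suppose that $\phi$ is a non-zero dual Selmer class. There is then a non-zero
Selmer class $h$. Squaring an element on which $\omega$ is $2$ and adjusting
by commutators, we find $g \in G_F$ with $\omega(g)=4$ and with $\rhob(g)$ a
scalar multiple of $\diag(4,1)$. The modules $\fa$ and $\fa^*$ are
irreducible and not isomorphic, and $H^1(\SL_2(\Fp),\fa)=0$. So Chebotarev's
theorem gives a place $v \notin \Sigma$, with Frobenius acting like $g$ on
$\fa$ and $\mu_p$, at which both $h$ and $\phi$ are non-zero.

The lifts at $v$ which are extensions of an unramified character $\chi$ by
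$\chi\cyc$ form a smooth condition. Its $L_v$ is a line complementary to
$H^1_{\ur}(G_v,\fa)$ in the plane $H^1(G_v,\fa)$. Adding this condition
leaves the difference of dimensions unchanged. Reciprocity with $h$ forces
each new dual Selmer class to vanish at $v$, so the new dual Selmer group lies
in the old one and omits $\phi$. Induction finishes the proof.
\end{proof}

\begin{example} \label{ex}
Let $p \geq 7$. By a theorem of Moret-Bailly \cite{MB} (see also
\cite[Proposition 3.2]{Ca}), any finite group can be realized as a Galois
group over some number field in which finitely many given places of $\Q$
split completely, with prescribed local behavior above those places. So there
are a totally real field $F_0$, in which $p$ splits completely, and a
surjection $\bar{\varrho} : G_{F_0} \to \SL_2(\Fp)$ with the following
properties. Every complex conjugation maps to $-1$, and at each $v \mid p$
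the map is unramified with Frobenius conjugate to $\diag(2,1/2)$.

Choose an eigenline at each $v \mid p$. Let $F$ be the compositum of $F_0$
and an imaginary quadratic field in which $p$ splits. Take
$\rhob=(\bar{\varrho} \otimes \omega^2)|_{G_F}$ and let $r$ be the identity.
Then $\Delta$ is critical, and its image contains the perfect group
$\SL_2(\Fp)$. Over $F_0$ the Euler characteristic formulas give
$$\dim_{\KK}\tH^1(D) \geq 2[F_0:\Q]-[F_0:\Q].$$
Restriction to $F$ is injective, so $s \geq [F_0:\Q]>0$. By
Lemma~\ref{lemma:ram} both parts of Theorem~\ref{mt2} apply.

Here $H^0(I_w,\Delta_w^-)=0$ for $w \mid p$, so the divisibility condition of
\cite{We} holds for every lift. Thus every hypothesis of
\cite[Theorem 1]{We} holds except the vanishing of $\mu$, while $\lambda$ is
not a function of $\mu$ and the tame ramification.
\end{example}

Over $\Q$ the deformations can be taken to be classical. The invariants of a
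newform below are those of its Selmer group.

\begin{corollary} \label{cor:ell}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $p \geq 7$.
Assume that $a_p \not\equiv \pm 1 \pmod p$ and that $G_{\Q}$ acts on $E[p]$
through all of $\GL_2(\Fp)$. Then $\mu(E)=0$ if and only if
$\lambda(f)-\sum_{\ell \neq p}\delta_\ell(f)$ is bounded as $f$ runs over the
$p$-ordinary newforms of weight two and trivial character with residual
representation $E[p]$.
\end{corollary}
\begin{proof}
These Selmer groups are cotorsion by Kato's theorem. One direction is
Theorem~\ref{mt1}. For the other, repeat the proof of Lemma~\ref{lemma:ram}
with determinant $\cyc$, and require the quotient character at $p$ to be
unramified. As $a_p^2 \not\equiv 1$, this is a smooth condition with
$\dim L_p=h_p^0+1$. The Selmer and dual Selmer groups now have equal
dimension, which is enough for the induction. If $\mu(E)>0$, then $s>0$, and
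the proof of Theorem~\ref{mt2}(2) gives lifts satisfying this condition on
which (\ref{eq:diff}) is unbounded. They are finitely ramified, ordinary and
$p$-distinguished, with cyclotomic determinant, and their reduction is modular
and surjective. By the modularity lifting theorem of Wiles, Taylor--Wiles and
Diamond \cite{Di} they come from newforms of the stated kind.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Ahmed and S.~Shekhar, \emph{$\lambda$-invariants of Selmer
groups of elliptic curves with positive $\mu$-invariant}, J. Ramanujan Math.
Soc. \textbf{30} (2015).

\bibitem{BP} J.~Bella\"iche and R.~Pollack, \emph{Congruences with Eisenstein
series and $\mu$-invariants}, Compos. Math. \textbf{155} (2019).

\bibitem{Ca} F.~Calegari, \emph{Even Galois representations and the
Fontaine--Mazur conjecture II}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some
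$l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math.
IH\'ES \textbf{108} (2008).

\bibitem{Di} F.~Diamond, \emph{On deformation rings and Hecke rings}, Ann. of
Math. \textbf{144} (1996).

\bibitem{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of
Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006).

\bibitem{Fl} M.~Flach, \emph{A generalisation of the Cassels--Tate pairing},
J. Reine Angew. Math. \textbf{412} (1990).

\bibitem{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on
$p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc.
Transl. Ser. 2 \textbf{219} (2006).

\bibitem{GJS} S.~Garai, S.~Jha and S.~Shekhar, \emph{$p$-parity conjecture
for Panchishkin Galois representations}, arXiv:2611.08316.

\bibitem{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of
elliptic curves}, Invent. Math. \textbf{142} (2000).

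\bibitem{Ha} Y.~Hachimori, \emph{Iwasawa $\lambda$-invariants and congruence
of Galois representations}, J. Ramanujan Math. Soc. \textbf{26} (2011).

\bibitem{Ka} T.~Kataoka, \emph{Kida's formula via Selmer complexes},
arXiv:2401.07036.

\bibitem{Lim} M.~F.~Lim, \emph{$\mathfrak M_H(G)$-property and congruence of
Galois representations}, arXiv:1602.02592.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an
appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018).

\bibitem{MB} L.~Moret-Bailly, \emph{Extensions de corps globaux \`a
ramification et groupe de Galois donn\'es}, C. R. Acad. Sci. Paris
\textbf{311} (1990).

\bibitem{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem{Ra} R.~Ramakrishna, \emph{Deforming Galois representations and the
conjectures of Serre and Fontaine--Mazur}, Ann. of Math. \textbf{156} (2002).

\bibitem{Ta} R.~Taylor, \emph{On icosahedral Artin representations II}, Amer.
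J. Math. \textbf{125} (2003).

\bibitem{We} T.~Weston, \emph{Iwasawa invariants of Galois deformations},
Manuscripta Math. \textbf{118} (2005); arXiv:math/0405505.

\end{thebibliography}

\end{document}
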